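\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{remark}{\bf Remark}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A Lyapunov function and extensive bounds for the anisotropic
Kuramoto-Sivashinsky equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the anisotropic Kuramoto-Sivashinsky equation
$h_t+\frac12(h_x^2+\beta h_y^2)+\Delta^2h+h_{xx}+\alpha h_{yy}=0$ with
$\beta\le0$, on an arbitrary periodic rectangle and for data of any size.
Solutions are global. We prove that the mean dissipation per unit area is
bounded independently of the rectangle if and only if $\alpha\le\beta$, which
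is the phase boundary predicted by Rost and Krug. For $\alpha<\beta$, and for the
falling film equation $\alpha=\beta=0$, the gradient has an absorbing ball of
radius $CL_1^{3/2}L_2^{1/2}$ when $L_1\ge L_2$, and the dimension of the global
attractor is bounded above and below by multiples of the area. The proof uses a
Lyapunov function with no background flow, in which an entropy of the Hessian
cancels the anti-diffusion.
\end{abstract}

\section{INTRODUCTION}
\subsection{Background}

The two-dimensional Kuramoto-Sivashinsky (KS) equation
\begin{equation}\label{aks}
h_t+\tfrac12\bigl(h_x^2+\beta h_y^2\bigr)+\Delta^2h+h_{xx}+\alpha h_{yy}=0
\end{equation}
describes surfaces eroded by ion beams and the growth of vicinal
crystal surfaces \cite{CB,RK}. The case $\alpha=\beta=1$ is the isotropic flame
equation. For $\beta=0$ the slope $u=h_x$ solves
\begin{equation}\label{film}
u_t+uu_x+u_{xx}+\alpha u_{yy}+\Delta^2u=0,
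\end{equation}
which governs a liquid film on a vertical ($\alpha=0$) or inclined
($\alpha<0$) wall \cite{SM,TK}. We take periodic boundary conditions on
$\Omega=[0,L_1]\times[0,L_2]$. The number of unstable modes is then
proportional to the area $|\Omega|$. A basic question about the resulting
chaos is whether it is \emph{extensive}, that is, whether the dissipation and
the number of degrees of freedom are also proportional to $|\Omega|$.

In one dimension, on a period $L$, Nicolaenko, Scheurer and Temam \cite{NST}
obtained an absorbing ball for odd data from the Lyapunov function
$\|u-\phi\|_2^2$. Goodman \cite{Good} and Collet, Eckmann, Epstein and Stubbe
\cite{CEES} treated general data. Bronski and Gambill \cite{BG} reached the
radius $CL^{3/2}$ and explained why this choice of Lyapunov function can go no
further. Later work exploits the coercivity of the Burgers term. It gave the radius
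$o(L^{3/2})$ \cite{GO}, bounds on the mean dissipation that are extensive up to
logarithms \cite{Otto,GJO}, and very recently the radius $CL^{5/6}$ of
Ingimarson, Kukavica and Xu \cite{IKX}. The proof in \cite{IKX} also removes the
logarithm from the one-dimensional dissipation bound.

Much less has been published in two dimensions. For the isotropic equation,
\cite{ST,Mol,BG} treat thin rectangles and data of restricted size. The version
in \cite{BG} gives the radius $CL_1^{3/2}L_2^{1/2}$ when
$L_2\le CL_1^{-13/7}$. Ambrose and Mazzucato \cite{AM} allow one unstable mode
in each direction, for small data. For film equations, Pinto \cite{Pinto} and
He and Granero-Belinch\'on \cite{HG} constructed absorbing balls, but their
estimates are far from the extensive behavior seen numerically \cite{TKP}. For
$\beta<0$, Rost and Krug \cite{RK} observed bounded chaos when $\alpha<\beta$
and exponentially growing ripples when $\alpha>\beta$. We know of no proof of
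boundedness in the chaotic phase.

This paper treats the half plane $\beta\le0$. Write $\beta=-b^2$ with $b\ge0$, and
$w=(h_x,bh_y)$. All solutions are global, and we prove the following, with
constants that depend only on $\alpha$ and $\beta$.
\begin{itemize}
\item If $\alpha\le\beta$, there is a global attractor and every solution satisfies
\[
\limsup_{T\to\infty}\frac1{T|\Omega|}\int_0^T\!\!\int_\Omega|\Delta w|^2\le C .
\]
If $\alpha>\beta$, the left side can be as large as $c\min(L_1,L_2)^2$ on every
large rectangle.
\item If $\alpha<\beta$ or $\alpha=\beta=0$, then
\[
\limsup_{t\to\infty}\|w\|_2\le C\max(L_1,L_2)\,|\Omega|^{1/2},
\]
and on large rectangles the attractor $\mathcal A$ satisfies
\[
c|\Omega|\le\dim\mathcal A\le C|\Omega| .
\]
\end{itemize}
The upper bounds also hold with dispersive and nonlocal linear terms. The case
$\beta>0$ is not covered.

Two ingredients come from earlier work. The conservation law in Lemma
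\ref{energy} is the identity behind the Gaussian steady state of the
anisotropic KPZ equation \cite{dSK,CES}. Correcting the energy by a functional
of heat-smoothed derivatives is an idea of \cite{IKX}. There the smoothing
error has a sign, thanks to a scalar one-dimensional identity. We have no such
sign. Instead we find an entropy of the Hessian which grows only slightly
faster than linearly, and we smooth each dyadic amplitude at its own scale, so
that the errors are small.

\subsection{Fundamental Lemmas}

We consider the more general equation
\begin{equation}\label{gen}
h_t+H(w)+\LL h=0,\qquad w=(u,v)=(h_x,bh_y),\qquad H(w)=\tfrac12(u^2-v^2).
\end{equation}
Here $\LL=\ell(D)$ is a Fourier multiplier with
$\ell(-k)=\overline{\ell(k)}$, and we always assume
\begin{equation}\tag{H0}
|\ell(k)|\le\Lambda(|k|^2+|k|^4),\qquad \re\ell(k)\ge c_0|k|^4-\Lambda|k|^2
\end{equation}
with $c_0>0$. For a constant $\lambda\ge0$ put
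\[
\kappa(k)=k_1^2-b^2k_2^2,\qquad m(k)=\re\ell(k)+\lambda\kappa(k).
\]
Our two stability conditions are that, for some $\lambda$ and all $k$,
\begin{align}
m(k)&\ge c_0|k|^4, \tag{H1}\\
m(k)&\ge c_0\bigl(|k|^4+k_1^2+b^2k_2^2\bigr). \tag{H2}
\end{align}
For equation (\ref{aks}) we have
$m=|k|^4+(\lambda-1)k_1^2+(\lambda\beta-\alpha)k_2^2$. So (H1) holds with
$\lambda=1$ if $\alpha\le\beta$. The stronger condition (H2) holds, with
$\lambda$ slightly above $1$, if $\alpha<\beta$ or $\alpha=\beta=0$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of real $L_2(\Omega)$. The constants $C,c>0$ depend only on
$b,\Lambda,\lambda,c_0$, while $C_\Omega,c_\Omega$ may also depend on $\Omega$.
The mean of $h$ does not affect $w$, so we subtract it and use the phase space $X$ of
mean-zero periodic functions in $H^3$. Finally, let
\[
A=(p,q,r)=\DD h:=\bigl(h_{xx}+b^2h_{yy},\ h_{xy},\ h_{xx}-b^2h_{yy}\bigr).
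\]
Then $A=(u_x+bv_y,\,u_y,\,u_x-bv_y)$. Conversely $\nabla w$ is a fixed linear
function of $A$, since $u_x=(p+r)/2$, $u_y=q$, $v_x=bq$, and $v_y=(p-r)/2b$ if $b>0$,
while $v=0$ if $b=0$.

\begin{lemma}\label{energy}
For each $h_0\in X$, equation (\ref{gen}) has a unique global solution. It is
smooth for $t>0$ and satisfies
\begin{equation}\label{en}
\frac12\frac{d}{dt}\|w\|^2=-\langle w,\LL w\rangle .
\end{equation}
\end{lemma}
\noindent\textbf{Proof:}
The nonlinearity is locally Lipschitz from $H^{s+1}$ to $H^s$ for $s\ge2$, and
$e^{-t\LL}$ gains a derivative at the cost $t^{-1/4}$. Duhamel's formula
therefore gives a unique local solution, smooth for $t>0$, which continues as long as its $H^3$
norm is bounded. Since $\frac12\frac d{dt}\|w\|^2=-\int p\,h_t$, the
contribution of the nonlinearity to (\ref{en}) is
\[
\int pH(w)=\frac{b^2}2\int\bigl(h_{yy}h_x^2-h_{xx}h_y^2\bigr).
\]
This vanishes, because $\int h_{yy}h_x^2$ and $\int h_{xx}h_y^2$ both equal
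$-2\int h_xh_yh_{xy}$.

By (\ref{en}) and (H0), $\int\|w\|_{H^2}^2dt$ is finite on bounded time
intervals, and hence so is $\int\|w\|_\infty^2dt$. For each integer $s\ge0$, the
product estimate $\|H(w)\|_{H^s}\le C_{\Omega,s}\|w\|_\infty\|h\|_{H^{s+1}}$
gives
\begin{equation}\label{hs}
\frac d{dt}\|h\|_{H^s}^2+c\|h\|_{H^{s+2}}^2\le
C_{\Omega,s}\bigl(1+\|w\|_\infty^2\bigr)\|h\|_{H^s}^2 .
\end{equation}
Gronwall's inequality with $s=3$ finishes the proof. $\clubsuit$

\medskip
The second lemma describes how the nonlinearity acts on functions of the
Hessian. For a smooth function $G$ of $A\in\mathbb R^3$, with gradient $G'$, define
\begin{equation}\label{T}
\TT G=r\,(G-A\cdot G')+\tfrac12J\,\partial_rG,\qquad J=r^2-p^2+4b^2q^2 .
\end{equation}

\begin{lemma}\label{hess}
For every smooth periodic $h$,
\begin{equation}\label{ident}
-\int G'(A)\cdot\DD H(w)=\int(\TT G)(A),\qquad
\int pr=\langle w,\kappa(D)w\rangle .
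\end{equation}
\end{lemma}
\noindent\textbf{Proof:}
Let $V=(h_x,-b^2h_y)$, so that $\operatorname{div}V=r$. Two differentiations
give
\[
\partial_i\partial_jH(w)=V\cdot\nabla h_{ij}+h_{xi}h_{xj}-b^2h_{yi}h_{yj}.
\]
For the three components of $\DD$, the quadratic terms add up to $rp$, $rq$ and
$h_{xx}^2-2b^2h_{xy}^2+b^4h_{yy}^2=r^2-\frac12J$. Thus
\begin{equation}\label{riccati}
\DD H(w)=V\cdot\nabla A+rA-\tfrac12(0,0,J).
\end{equation}
Multiply by $-G'(A)$ and use $-\int V\cdot\nabla[G(A)]=\int rG(A)$. This gives the
first identity. The second is Parseval's formula, since
$|\hat w|^2=(k_1^2+b^2k_2^2)|\hat h|^2$, $\hat p=-(k_1^2+b^2k_2^2)\hat h$ and
$\hat r=-\kappa\hat h$. $\clubsuit$

\section{MAIN RESULTS}
\subsection{Cancellation Modes and Scaling}

The nonlinearity vanishes on a plane wave whose wave vector satisfies
$\kappa(k)=0$. These are the cancellation modes of \cite{RK}. For equation (\ref{aks})
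some of them are unstable exactly when $\alpha>\beta$. If the rectangle
supports an unstable one, then $e^{-\ell(k)t}\cos(k_1x+k_2y)$ is an unbounded
solution. Most rectangles support none, but the obstruction remains.

\begin{proposition}\label{fail}
Let $\beta\le0$ and $\alpha>\beta$. If $L_*=\min(L_1,L_2)$ is large enough,
then (\ref{aks}) has a solution with $w$ independent of time and
$\|\Delta w\|^2\ge cL_*^2|\Omega|$.
\end{proposition}
\noindent\textbf{Proof:}
Consider even, mean-zero, $2\pi$-periodic solutions $g$ of
\[
g''''+\mu g''+\tfrac12(g')^2=\text{constant}.
\]
By bifurcation from a simple eigenvalue \cite{CR}, there is a continuous curve
of solutions $(g_s,\mu_s)$ with $g_s=s\cos+o(s)$ and $\mu_0=1$. Multiplying by
$g''$ gives $\int(g''')^2=\mu\int(g'')^2$. As no nonzero multiple of the cosine
is a solution, $\mu_s>1$ for small $s>0$. Hence there is an open interval
$I\subset(1,\infty)$ such that for each $\mu\in I$ there is a solution with
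$\int(g''')^2\ge c$.

Put $\mu(k)=(k_1^2+\alpha k_2^2)/|k|^4$. Since $\alpha+b^2>0$, this function takes every
positive value on the ray through $(b,1)$. Fix $k^*$ on the ray with
$\mu(k^*)\in I$. Choose a wave vector $k$ of the rectangle with
$|k-k^*|\le C/L_*$ and $\kappa(k)\ne0$. For large $L_*$ we have $\mu(k)\in I$.
With the corresponding $g$ and a suitable constant $\nu$,
\[
h=\frac{|k|^4}{\kappa(k)}\,g(k_1x+k_2y)-\nu t
\]
solves (\ref{aks}). It satisfies
\[
\frac{\|\Delta w\|^2}{|\Omega|}\ge c\,\frac{k_1^2+b^2k_2^2}{\kappa(k)^2}
\ge\frac{c}{(k_1-bk_2)^2}\ge cL_*^2 .\qquad\clubsuit
\]

The rest of this subsection motivates the proof of the converse. By
(\ref{riccati}), the inviscid equation $h_t+H(w)=0$ transports $p$ and $q$ as
conserved densities with velocity $V$. Formally, then,
\[
\frac d{dt}\int p\log\sqrt{p^2+q^2}=-\int p\operatorname{div}V
=-\langle w,\kappa(D)w\rangle .
\]
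Adding $\lambda$ times this entropy to the energy changes the symbol
$\re\ell$ in (\ref{en}) into $m$. For $\alpha=\beta$ and $\lambda=1$ the
anti-diffusion is cancelled exactly.

The difficulty is that $\LL$ acts on the entropy in a way that the available
dissipation $\|\Delta w\|^2$ cannot control. So we evaluate the part of the
entropy where $|A|\approx M$ on $e^{\tau\Delta}A$ rather than on $A$. Relative to
$\|\Delta w\|^2$, the linear term then costs $(M\tau)^{-1}$, and smoothing the
nonlinearity costs $\tau$. The two balance at $\tau=M^{-1/2}$. The resulting
error $M^{-1/2}$ can be summed over large dyadic $M$, even after the loss of a
logarithm. Bounded values of $A$ cost only a constant per unit area.

\subsection{Proof of Main Results}

\begin{theorem}\label{main}
Assume (H1). For all $L_1,L_2>0$ there is a functional $\EE(h)$ such that
\begin{equation}\label{lyap}
\tfrac14\|w\|^2\le\EE\le\|w\|^2,\qquad
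\frac{d\EE}{dt}+\frac12\langle w,m(D)w\rangle\le C|\Omega|
\end{equation}
for every solution of (\ref{gen}) and all $t>0$. In particular
\begin{equation}\label{ext}
\frac1T\int_0^T\langle w,m(D)w\rangle\,dt\le C|\Omega|+\frac{2\|w(0)\|^2}{T},
\end{equation}
and the integrand is at least $c_0\|\Delta w\|^2$. If (H2) holds, then
\begin{equation}\label{ball}
\|w(t)\|^2\le4e^{-ct/L^2}\|w(0)\|^2+CL^2|\Omega|,
\end{equation}
where $L=\max(L_1,L_2)$ if $b>0$ and $L=L_1$ if $b=0$. Under (H1) alone,
(\ref{ball}) holds with $L^4$ in place of $L^2$.
\end{theorem}

We need three lemmas. The first modifies the entropy so that it is smooth
across the axis $p=q=0$, without spoiling its sign.

\begin{lemma}\label{entropy}
There is a smooth function $G$ on $\mathbb R^3\setminus\{0\}$ with
$\TT G\le-pr$ and
\begin{equation}\label{symb}
|D^iG(A)|\le C|A|^{1-i}\log(2+|A|)\qquad(|A|\ge1,\ 0\le i\le3).
\end{equation}
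\end{lemma}
\noindent\textbf{Proof:}
Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $[0,1]$ and $\eta=1$ on
$[2,\infty]$. With $\rho=\sqrt{p^2+q^2}$, set
\[
N=\Bigl(\rho^2+r^2\,\eta\bigl(|r|/2\rho\bigr)\Bigr)^{1/2},\qquad
G=p\log N-K\,r\,\eta\bigl(|r|/\rho\bigr).
\]
Both $N$ and $r\eta(|r|/\rho)$ are smooth away from the origin and homogeneous
of degree one, and $N$ is comparable to $|A|$. This gives (\ref{symb}). It also
shows that $K=\sup|p\,\partial_rN/N|$ is finite, and we use this value of $K$.

Euler's identity gives $G-A\cdot G'=-p$. So by (\ref{T}) it suffices to show
$J\partial_rG\le0$. If $|r|\le\rho$, then $\partial_rG=0$. If $|r|\ge\rho$, then
$J\ge0$, and there are two cases. For $z=|r|/\rho\le2$ we have $N=\rho$ and
$\partial_rG=-K(\eta(z)+z\eta'(z))\le0$. For $z\ge2$ we have
$\partial_rG=p\,\partial_rN/N-K\le0$. $\clubsuit$

\medskip
Write $P_\tau=e^{\tau\Delta}$, and let $\Gamma_\tau$ be its kernel on
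$\mathbb R^2$. Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$. For $M\ge1$, we say that $g\in C_0^\infty(\mathbb R^3)$ has
\emph{level $M$} if it is supported in $|A|\le2M$ and $|D^ig|\le M^{1-i}$ for
$0\le i\le3$.

The next lemma is the main estimate. The smoothing error in the nonlinearity
involves the size of $A$, for which we have no bound. The support of $g$
compensates for this: wherever $A$ is large but its local average is not, $A$
must oscillate.

\begin{lemma}\label{comm}
Let $h$ be smooth and periodic, let $g$ have level $M$, and put
$R=P_\tau H(w)-H(P_\tau w)$. Then
\[
\Bigl|\int g'(P_\tau A)\cdot\DD R\Bigr|\le C\tau\|\nabla A\|^2 .
\]
\end{lemma}
\noindent\textbf{Proof:}
Write $A_s=P_sA$, so that $\|\nabla A_s\|\le\|\nabla A\|$. Differentiating
$P_{\tau-s}[(P_sf)^2]$ in $s$ gives
\[
P_\tau(f^2)-(P_\tau f)^2=2\int_0^\tau P_{\tau-s}|\nabla P_sf|^2\,ds .
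\]
Since $\nabla w$ is a linear function of $A$, we have
$|\nabla u|^2-|\nabla v|^2=Q(A)$ for a fixed quadratic form $Q$. Therefore
$R=\int_0^\tau P_{\tau-s}[Q(A_s)]\,ds$. It suffices to prove, for $0<s<\tau$ and
$\theta=\tau-s$, that
\begin{equation}\label{slice}
\Bigl|\int g'(A_\tau)\cdot\DD P_\theta[Q(A_s)]\Bigr|\le C\|\nabla A\|^2 .
\end{equation}
Split $Q=Q_1+Q_2$, where $Q_1(B)=\chi(|B|/4M)Q(B)$.

We have $|Q_1'|\le CM$ and $|D^2g|\le1/M$. After one integration by parts, the
contribution of $Q_1$ to (\ref{slice}) is at most
\[
C\,\|\nabla[g'(A_\tau)]\|\,\|\nabla[Q_1(A_s)]\|\le C\|\nabla A\|^2 .
\]

The function $Q_2(B)$ vanishes for $|B|\le4M$. At a point $z\in\Omega$ where
$g'(A_\tau(z))\ne0$ we have $|A_\tau(z)|\le2M$, and hence
\[
|Q_2(B)|\le C|B-A_\tau(z)|^2\qquad\text{for all }B\in\mathbb R^3 .
\]
Put both derivatives of $\DD$ on the heat kernel, using
$|D^2\Gamma_\theta|\le C\theta^{-1}\Gamma_{2\theta}$ and $|g'|\le1$. Since
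$A_\tau=P_\theta A_s$, the contribution of $Q_2$ is at most
\[
\frac C\theta\int_{\mathbb R^2}\Gamma_{2\theta}(\zeta)\,
\|A_s(\cdot-\zeta)-P_\theta A_s\|^2\,d\zeta
\le\frac C\theta\int_{\mathbb R^2}\Gamma_{2\theta}(\zeta)
\bigl(|\zeta|^2+\theta\bigr)\,d\zeta\ \|\nabla A\|^2 .
\]
Here we used $\|f(\cdot-\zeta)-f\|\le|\zeta|\,\|\nabla f\|$ and
$\|f-P_\theta f\|\le\sqrt\theta\,\|\nabla f\|$. The right side is at most
$C\|\nabla A\|^2$, which proves (\ref{slice}). $\clubsuit$

\medskip
We can now transfer the inviscid identity of Lemma \ref{hess} to the full
equation.

\begin{lemma}\label{transfer}
If $g$ has level $M$ and $\tau=M^{-1/2}$, then every solution of (\ref{gen})
satisfies
\[
\Bigl|\frac d{dt}\int g(P_\tau A)-\int(\TT g)(A)\Bigr|\le
CM^{-1/2}\|\Delta w\|^2 .
\]
\end{lemma}
\noindent\textbf{Proof:}
The function $P_\tau h$ satisfies
$\partial_tP_\tau h+H(P_\tau w)=-\LL P_\tau h-R$. Apply $\DD$, multiply by
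$g'(A_\tau)$, and use Lemma \ref{hess} for $P_\tau h$. We obtain
\[
\frac d{dt}\int g(A_\tau)=\int(\TT g)(A_\tau)-\int g'(A_\tau)\cdot\LL A_\tau
-\int g'(A_\tau)\cdot\DD R .
\]
Lemma \ref{comm} bounds the last term by $C\tau\|\nabla A\|^2$.

By (H0), $|\ell(k)|e^{-\tau|k|^2}\le C\tau^{-1}|k|^2$, because $\tau\le1$. By
Parseval's formula the middle term is therefore at most
\[
C\tau^{-1}\|\nabla[g'(A_\tau)]\|\,\|\nabla A\|\le C(M\tau)^{-1}\|\nabla A\|^2 .
\]

For the first term, put $F=\TT g$. From (\ref{T}) and the definition of level
we get $|D^2F|\le C$, uniformly in $M$. Hence
\[
\Bigl|\frac d{ds}\int F(A_s)\Bigr|
=\Bigl|\sum_{i=1}^2\int D^2F(A_s)[\partial_iA_s,\partial_iA_s]\Bigr|
\le C\|\nabla A\|^2 ,
\]
and so $|\int F(A_\tau)-\int F(A)|\le C\tau\|\nabla A\|^2$.

Finally $\tau=(M\tau)^{-1}=M^{-1/2}$ and $\|\nabla A\|\le C\|\Delta w\|$.
$\clubsuit$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:}
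Take $G$ from Lemma \ref{entropy}. For $j\ge1$ let
\[
G_j(A)=\bigl[\chi(2^{-j}|A|)-\chi(2^{1-j}|A|)\bigr]G(A),\qquad\tau_j=2^{-j/2}.
\]
The function $G_j$ is supported in $2^{j-1}\le|A|\le2^{j+1}$. By (\ref{symb}),
$G_j/(Cj)$ has level $2^j$. For an integer $n$ to be chosen, define
\[
\Phi=\sum_{j>n}\int G_j(P_{\tau_j}A),\qquad
\varepsilon_n=\sum_{j>n}j\,2^{-j/2}.
\]
Since $\|P_\tau A\|_\infty\le\|A\|_\infty$, only finitely many terms of $\Phi$
are nonzero on any compact subinterval of $t>0$. We have
$|G_j(A)|\le Cj2^{-j}|A|^2$ and $\|P_\tau A\|^2\le C\tau^{-1}\|w\|^2$, so
\begin{equation}\label{small}
|\Phi|\le C\varepsilon_n\|w\|^2 .
\end{equation}

The sum $\sum_{j>n}G_j$ is smooth on $\mathbb R^3$ and equals $G$ for
$|A|\ge2^{n+1}$. By Lemma \ref{entropy} there is a constant $C_n$, independent of
$\Omega$, such that $\sum_{j>n}\TT G_j\le-pr+C_n$ on all of $\mathbb R^3$.
Summing Lemma \ref{transfer} over $j$ and using (\ref{ident}) gives
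\[
\frac{d\Phi}{dt}\le-\langle w,\kappa(D)w\rangle+C\varepsilon_n\|\Delta w\|^2
+C_n|\Omega| .
\]
Set $\EE=\frac12\|w\|^2+\lambda\Phi$. Adding (\ref{en}), we find
\[
\frac{d\EE}{dt}\le-\langle w,m(D)w\rangle+C\lambda\varepsilon_n\|\Delta w\|^2
+\lambda C_n|\Omega| .
\]
Fix $n$ so large that $C\lambda\varepsilon_n\le\min(\frac14,\frac{c_0}2)$ for
the constants $C$ here and in (\ref{small}). This choice does not depend on
$\Omega$. With (H1) it gives (\ref{lyap}), and integration in time gives
(\ref{ext}).

The function $u=h_x$ has zero mean in $x$, and $v=bh_y$ has zero mean in $y$.
Under (H2), Poincar\'e's inequality gives
\[
\langle w,m(D)w\rangle\ge c_0\bigl(\|u_x\|^2+b^2\|v_y\|^2\bigr)
\ge cL^{-2}\|w\|^2\ge cL^{-2}\EE .
\]
Under (H1) we use $\|u_{xx}\|^2+\|v_{yy}\|^2\ge cL^{-4}\|w\|^2$ instead. In both
cases Gronwall's inequality completes the proof. $\clubsuit$

\begin{remark}
When $b=0$ the proof of (\ref{lyap}) uses only the equation
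$u_t+uu_x+\LL u=0$, with $w=(u,0)$ and $A=(u_x,u_y,u_x)$. So (\ref{lyap}) and (\ref{ext})
hold for all smooth periodic solutions of (\ref{film}) with $\alpha\le0$,
whether or not $u$ has zero mean in $x$. Condition (H2) also allows the
dispersive term $\delta\Delta u_x$ of \cite{TK}. It holds as well for
the electrified film symbol $|k|^2-\sigma k_1^2-\gamma|k|^3+|k|^4$ (compare
\cite{HG}), for every $\sigma$ and $0\le\gamma<2$.
\end{remark}

\subsection{The Dimension of the Attractor}

The radius in (\ref{ball}) is not extensive. However, the growth of volumes
depends on the solution only through $r=\operatorname{div}V$, and (\ref{ext})
bounds the time average of $\|r\|^2$ by a multiple of the area.

\begin{theorem}\label{dimension}
Under (H1), equation (\ref{gen}) has a compact global attractor
$\mathcal A\subset X$, consisting of smooth functions. If (H2) holds and
$L_1,L_2\ge1$, its fractal dimension in $L_2$ is at most $C|\Omega|$. For
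equation (\ref{aks}) with $\alpha<\beta\le0$ or $\alpha=\beta=0$, and for
$L_1,L_2$ large enough,
\[
c|\Omega|\le\dim_{\rm Hausdorff}\mathcal A\le\dim_{\rm fractal}\mathcal A
\le C|\Omega| .
\]
\end{theorem}
\noindent\textbf{Proof:}
\emph{Existence.} By Theorem \ref{main}, both $\|w(t)\|$ and
$\int_t^{t+1}\|w\|_\infty^2$ are eventually at most $C_\Omega$, uniformly for
bounded sets of data. Condition (H1) gives
$\re\ell\ge c_0|k|^4-\lambda k_1^2$. Thus, for the mean-zero function $h$,
\[
\frac12\frac d{dt}\|h\|^2\le-c_0\|\Delta h\|^2+\lambda\|w\|^2
+\tfrac12\|w\|^2\|h\|_\infty
\le-c_\Omega\|h\|^2+C_\Omega\bigl(1+\|w\|^4\bigr).
\]
So $h$ has an absorbing ball in $L_2$. Apply the uniform Gronwall lemma
\cite[Ch.~III]{Temam} to (\ref{hs}) with $s=0,2,4,\dots$ in turn. This gives an
absorbing ball in every $H^s$, and hence the attractor
\cite[Ch.~I, Theorem 1.1]{Temam}.

\emph{Upper bound.} On mean-zero functions the linearized equation is
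\[
f_t=\mathcal Bf:=-V\cdot\nabla f-\LL f+\text{constant}.
\]
We use the trace criterion of Constantin, Foias and Temam
\cite[Ch.~V, Theorem 3.3, and Ch.~VI, Lemma 2.2]{Temam} in the following form.
Suppose that the flow is uniformly differentiable on $\mathcal A$ in $L_2$, with
derivative bounded on bounded time intervals. Suppose also that for every $n$
\begin{equation}\label{trace}
\limsup_{T\to\infty}\ \sup_{h_0\in\mathcal A}\ \frac1T\int_0^T
\sup_{f_1,\dots,f_n}\sum_{j=1}^n\langle\mathcal Bf_j,f_j\rangle\,dt\le C_*-n,
\end{equation}
where the inner supremum is over orthonormal families in $H^2$. Then
$\dim_{\rm fractal}\mathcal A\le4C_*+2$.

We first check differentiability. In this paragraph the constants depend on
$\Omega$ and $T$. Since $V$ is bounded in $C^1$ on $\mathcal A$, the
difference $f$ of two solutions on $\mathcal A$ satisfies
\[
\sup_{[0,T]}\|f\|^2+\int_0^T\|f\|_{H^2}^2\le C\|f(0)\|^2 ,
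\]
and so does any solution of the linearized equation. Hence
$\int_0^T\|\nabla f\|^4\le C\|f(0)\|^4$. The linearization error solves the
linearized equation with the source $-\frac12(f_x^2-b^2f_y^2)$, whose $L_1$
norm is at most $C\|\nabla f\|^2$. Since $H^2\subset L_\infty$, the energy
estimate bounds this error in $L_2$ by $C\|f(0)\|^2$, as required.

Now let $f_1,\dots,f_n$ be orthonormal and put
$Z=\sum_j\|(1-\Delta)f_j\|^2$. By (H0),
$\re\ell\ge\frac{c_0}2(1+|k|^2)^2-C_1$. With $W=\frac12r+C_1+1$, integration by
parts gives
\[
n+\sum_j\langle\mathcal Bf_j,f_j\rangle\le-\frac{c_0}2Z
+\sum_j\langle Wf_j,f_j\rangle .
\]
The last sum equals $\sum_j\langle(1-\Delta)^{-1}Wf_j,(1-\Delta)f_j\rangle$. It is
at most $Z^{1/2}$ times the Hilbert-Schmidt norm of $(1-\Delta)^{-1}W$. The
square of that norm is
\[
\frac{\|W\|^2}{|\Omega|}\sum_k(1+|k|^2)^{-2}\le C\|W\|^2 ,
\]
where the sum is over the wave vectors of $\Omega$ and we used $L_1,L_2\ge1$.
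Therefore
\[
\sum_j\langle\mathcal Bf_j,f_j\rangle\le C\bigl(\|r\|^2+|\Omega|\bigr)-n .
\]
Since $r=u_x-bv_y$, (H2) gives $\|r\|^2\le C\langle w,m(D)w\rangle$. Now
(\ref{ext}) yields (\ref{trace}) with $C_*=C|\Omega|$.

\emph{Lower bound.} The attractor contains the local unstable manifold of
$h=0$ \cite[Ch.~VII]{Temam}. Its dimension is the number of wave vectors of
$\Omega$ with $\re\ell(k)<0$. For (\ref{aks}) this inequality holds in a fixed
disc about $(2^{-1/2},0)$. That disc contains at least $c|\Omega|$ wave vectors
when $L_1$ and $L_2$ are large. $\clubsuit$

\section{CONCLUSIONS}

For $\beta\le0$, Theorem \ref{main} and Proposition \ref{fail} show that the
dissipation of (\ref{aks}) is extensive exactly when the cancellation modes are
stable. Except on the line $\alpha=\beta<0$, Theorem \ref{dimension} also
determines the dimension of the attractor in this phase up to a constant
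factor. In the same range, the radius $CL_1^{3/2}L_2^{1/2}$, which Bronski and
Gambill obtained for the isotropic equation on very thin rectangles, holds for
(\ref{aks}) on every rectangle with $L_1\ge L_2$ and for all data. No background
flow is needed, and the constant term in (\ref{lyap}) is proportional to the
area. The only loss in $L$ comes from Poincar\'e's inequality.

Two limitations should be stated. First, we have not shown that the energy
$\|w\|^2$ itself is extensive, and we do not claim that the radius in
(\ref{ball}) is optimal. Second, the argument does not apply when $\beta>0$,
and so says nothing about the isotropic equation. The nonlinearity then still
conserves $\int(h_x^2-\beta h_y^2)$, but this quantity has no sign.

\end{document}
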